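\documentclass[a4paper, reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand\eps{\varepsilon}
\newcommand\one{\mathbf{1}}
\newcommand\Z{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\SSS{\mathfrak{S}}
\newcommand\MM{\mathcal{M}}
\newcommand\smod[1]{\,(#1)}
\newcommand\vol{\operatorname{vol}}

\begin{document}

\title{Primes of the form $u^2+v^2+1$ in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for $\theta>6/7$ the interval $(x,x+x^\theta]$ contains the expected order of magnitude of primes $u^2+v^2+1$ with coprime $u,v$, which improves the exponent $10/11$ due to Matom\"aki. For $\theta>12/13$ we prove that Linnik's asymptotic formula for the sum of $r(p-1)$ remains valid in these intervals.
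\end{abstract}

\maketitle

\section{Introduction}

This paper studies, for $h$ much smaller than $x$, the two quantities
\[ N(x,h):=\#\{x<p\le x+h:\ p=u^2+v^2+1,\ (u,v)=1\} \]
and
\[ S(x,h):=\sum_{x<p\le x+h} r(p-1), \]
where $p$ denotes a prime and $r(n)$ is the number of representations of $n$ as a sum of two squares.

Long intervals are well understood. Linnik \cite{Lin60} proved that
\begin{equation}\label{eq:Linnik}
 S(0,x)\sim \SSS\frac{x}{\log x}\quad\text{with}\quad \SSS:=\pi\prod_p\Big(1+\frac{\chi(p)}{p(p-1)}\Big),
\end{equation}
where $\chi$ is the non-principal character modulo $4$. Assing, Blomer and Li \cite{ABL21} obtained an error term which saves any power of $\log x$, and an unspecified power of $x$ under the generalized Riemann hypothesis. Without the weight $r(p-1)$, the order of magnitude $x(\log x)^{-3/2}$ was found by Iwaniec \cite{Iwa72}, and a recent preprint of Jiang, Lau and L\"u \cite{JLL26} gives an asymptotic formula for the number of primes $u^2+v^2+1\le x$.

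The first result in short intervals is due to Huxley and Iwaniec \cite{HI75}, who showed that
\begin{equation}\label{eq:known}
 N(x,x^\theta)\gg \frac{x^\theta}{(\log x)^{3/2}}
\end{equation}
for $\theta=99/100$. The exponent was lowered to $115/121$ by Wu \cite{Wu98} and to $10/11$ by Matom\"aki \cite{Mat07}, and to our knowledge it has not been improved since. These works sieve the numbers $p-1$ by means of the distribution of primes in progressions to moduli up to about $x^{\theta-1/2}$, which is also the range provided by the generalized Riemann hypothesis. An asymptotic formula for $S(x,x^\theta)$ involves moduli up to $x^{1/2}$, and we know of no such formula with an explicit $\theta<1$.

Our first result improves on \eqref{eq:known}.

\begin{thm}\label{thm:lower}
Let $\theta>\frac67$. For sufficiently large $x$ and $x^\theta\le h\le x$ we have
\[ N(x,h)\gg_\theta \frac{h}{(\log x)^{3/2}}\quad\text{and}\quad S(x,h)\ge \frac{\SSS}{10}\,\frac h{\log x}. \]
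\end{thm}

In somewhat longer intervals we recover \eqref{eq:Linnik}.

\begin{thm}\label{thm:asymp}
Let $\theta>\frac{12}{13}$ and $C>0$. For $x^\theta\le h\le x$ we have
\[ S(x,h)=\SSS\int_x^{x+h}\frac{d\xi}{\log\xi}+O_{\theta,C}\Big(\frac h{(\log x)^C}\Big). \]
\end{thm}

Both theorems are unconditional. We now outline the proofs.

We leave $r(p-1)$ intact and decompose the primes. With $T=x/h$, the main task is then to evaluate bilinear sums
\[ \sum_{\substack{x<ab\le x+h\\ a\asymp A}}\alpha_a\beta_b\, r(ab-1). \]
We subtract an expected main term from $r$ and apply the Cauchy--Schwarz inequality so that $b$ becomes a smooth variable. This technique was applied to the divisor function by Bykovski{\u\i} and Vinogradov \cite{BV87} and Topacogullari \cite{Top18}; see also Pitt \cite{Pit13} for cusp forms. It leads to the correlations
\begin{equation}\label{eq:corr}
 \sum_b r(a_1b-1)\,r(a_2b-1),
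\end{equation}
where $b$ lies in an interval of relative length $1/T$.

Two observations make this efficient in short intervals. First, \eqref{eq:corr} counts points of a few orbits of a quaternion group in a hyperbolic annulus, whether or not $a_1$ and $a_2$ are coprime. For $r(n)r(n+1)$ such an interpretation is classical \cite[Chapter 12]{Iwa02}. We bound the spectral side by counting close pairs of points, as Grimmelt and Merikoski \cite{GM25} do for congruence subgroups of $\mathrm{SL}_2(\Z)$. Second, the error term \emph{decreases} when the annulus gets thicker, so it pays to lengthen the range of $b$ by positivity. This extends the admissible range from $T<A<x^{1/3}/T$ to
\[ T<A<x^{1/2}/T^2 \]
when $T$ is close to $x^{1/7}$. The range is still narrow, and we use it through a minorant of the primes, which combines the first two terms of Linnik's identity with a Brun-type truncation, in the spirit of Harman's sieve \cite{Har07}.

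\section{Proof of Theorems \ref{thm:lower} and \ref{thm:asymp}}

Fix $\omega\in[\frac1{14},\frac17)$ and set
\[ T:=x^\omega,\qquad H:=x/T,\qquad R:=x^{1/12},\qquad \vartheta:=\tfrac7{64}. \]
Let $w\ge0$ be smooth and supported in an interval of length $H$ inside $[x,2x]$, with $w^{(j)}\ll_j H^{-j}$ and $\int w\gg H$. Up to an error $O(Hx^\eps)$, sums over $(x,x+h]$ split into sums weighted by such functions. We choose $\omega>1-\theta$, so that it suffices to treat the weighted sums. For Theorem \ref{thm:asymp} we also take $\omega<\frac1{13}$. Throughout, $\eps>0$ is arbitrarily small, $\delta>0$ depends only on $\omega$, $\tau$ is the divisor function and $c_q$ is the Ramanujan sum.

For rational $\alpha$ let $G(\alpha)$ be the mean value of $e(\alpha|z|^2)$ over $z\in\Z[i]$. For $(a,q)=1$ we have $G(a/q)=\chi(q)/q$ if $4\nmid q$, and $G(a/q)=2i\chi(a)/q$ if $4\mid q$. Hence
\[ \sigma_q(m):=\sideset{}{^*}\sum_{a\smod q}G\Big(\frac aq\Big)e\Big(-\frac{am}q\Big)=\begin{cases}\chi(q)c_q(m)/q&\text{if }4\nmid q,\\ 2c_q(m-q/4)/q&\text{if }4\mid q,\end{cases} \]
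and this is multiplicative in $q$. Tolev \cite{Tol12} proved that
\begin{equation}\label{eq:Tolev}
 \sum_{\substack{m\le X\\ m\equiv s\smod c}}r(m)=\frac{\pi X}c\sum_{q\mid c}\sigma_q(s)+O\Big((cX)^\eps(s,c)^{1/2}\big(c^{1/2}+X^{1/3}\big)\Big).
\end{equation}
We compare $r(m)$ with
\[ r^\sharp(m):=\pi\sum_{q\le R}\sigma_q(m). \]
Note that $r^\sharp(m)\ll x^\eps$ for $1\le m\ll x$. Moreover, $r^\sharp$ is a linear combination of indicator functions of residue classes to moduli $d\le R$, each modulus having total weight $O(\log x)$. Both $r$ and $r^\sharp$ are understood to vanish at non-integers.

Let $k\le x^{1/100}$ be a positive even integer, and put
\[ F(n):=r\Big(\frac{n-1}k\Big)-r^\sharp\Big(\frac{n-1}k\Big),\qquad E(g):=\sum_n g(n)w(n)F(n). \]
Since $r(p-1)=r(\frac{p-1}2)$, the case $k=2$ suffices for $S(x,h)$. The other values of $k$ are needed for $N(x,h)$.

\subsection{Three estimates}

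The analytic part of the paper is contained in the following lemma.

\begin{lemma}\label{lem:main}
For $q\le x^{1/2}$ we have
\begin{equation}\label{eq:I}
 \sum_n w(qn)F(qn)\ll x^\eps\Big(\frac H{qR}+x^{1/3}\Big).
\end{equation}
If $q\le x^{2/5}$, and $v_i$ is smooth and supported on $n\asymp N_i$ with $v_i^{(j)}\ll_j N_i^{-j}$, then
\begin{equation}\label{eq:I2}
 \sum_{n_1,n_2}v_1(n_1)v_2(n_2)w(qn_1n_2)F(qn_1n_2)\ll x^\eps\Big(\frac H{qR}+(kxT)^{1/2}\Big).
\end{equation}
If $T\le A\le x^{3/10}$, $1\le L\le T$ and $\alpha_a,\beta_b\ll x^\eps$, then
\begin{equation}\label{eq:II}
 \sum_{a\asymp A}\sum_b\alpha_a\beta_bw(ab)F(ab)\ll Hx^\eps\mathcal E^{1/2},
\end{equation}
where
\[ \mathcal E:=\frac{T^2}{AL}+\frac T{LR}+\frac{TA^{3/2}}{x^{1/2}}\Big(L^{1/2}+\frac1L\Big(\frac{xT}A\Big)^\vartheta\Big). \]
\end{lemma}

These bounds are proved in Sections \ref{sec:I}, \ref{sec:I2} and \ref{sec:II}.

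\subsection{Splitting the von Mangoldt function}

Suppose that $\omega<\frac1{13}$. We claim that
\begin{equation}\label{eq:Eprimes}
 E(\one_\PP)\ll k^{1/2}Hx^{-\delta},
\end{equation}
where $\one_\PP$ is the indicator function of the primes. As $w(n)$ may be replaced by $w(n)\log x/\log n$, it is enough to bound $E(\Lambda)$. We use Heath-Brown's identity \cite[Proposition 13.3]{IK04} with M\"obius variables of size at most $(2x)^{1/14}$, and split all variables smoothly into dyadic ranges.

If some subproduct of the variables has size $A\in[x^{1/13},x^{0.251}]$, we apply \eqref{eq:II} with $L=T$. Then
\[ \mathcal E\ll T/A+1/R+(AT)^{3/2}x^{-1/2}+A^{3/2}x^{\vartheta-1/2}\ll x^{-\delta}. \]
Otherwise the variables below $x^{1/13}$ have a product of size $s<x^{1/13}$. At most three variables remain, and they carry smooth weights. We apply \eqref{eq:I2} to the two largest of these (taking $n_1=1$ if there is only one) and merge everything else into $q$. Then $q\ll s(x/s)^{1/3}\le x^{5/13}$, and $x^{5/13}(xT)^{1/2}=H(T/x^{1/13})^{3/2}$. This proves \eqref{eq:Eprimes}.

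\subsection{A minorant for the primes}

We return to the full range $\omega<\frac17$ and set $y:=x^{1/14}$, so that $y\le T\le y^2x^{-\delta}$. For $y^2\le A\le y^3$ we take $L=Ty^2/A$ in \eqref{eq:II}, which gives
\begin{equation}\label{eq:window}
 \mathcal E\ll \frac T{y^2}+\frac yR+y^{13\vartheta-3/2}\ll x^{-\delta}.
\end{equation}

We call a prime \emph{medium} if it lies in $(y,y^2]$, and \emph{large} if it exceeds $y^3$. Let $\ell=\ell(n)$ be the number of medium prime factors of $n$. Let $\mathcal R$ be the set of squarefree integers with no divisor in $(1,y]\cup(y^2,y^3]$. Thus all prime factors of $n\in\mathcal R$ are medium or large, and any two of them have a product exceeding $y^3$. Define
\[ \rho_0(n):=\one_{\mathcal R}(n)\frac{(\ell-1)(\ell-2)}2,\qquad \rho(n):=\rho_0(n)\Big(2+2\ell-\frac{\tau(n)}2\Big). \]
On $[x,2x]$ we have
\begin{equation}\label{eq:minorant}
 \rho\le\one_\PP\quad\text{and}\quad|\rho|\ll\rho_0.
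\end{equation}
Indeed, suppose that $n\in\mathcal R$ has $j$ large prime factors. If $\ell=0$, then $\rho(n)=2-2^{j-1}$. If $\ell\in\{1,2\}$, then $\rho(n)=0$. If $\ell\ge3$, then $2^{j+\ell-1}\ge2\ell+2$, because $j\ge1$ or $\ell\ge7$.

\begin{lemma}\label{lem:sieve}
We have $E(\rho),E(\rho_0)\ll k^{1/2}Hx^{-\delta}$.
\end{lemma}

\begin{proof}
Write $\tau_1=1$ and $\tau_2=\tau$. Since
\[ \frac{(\ell-1)(\ell-2)}2=1-\ell+\binom\ell2\quad\text{and}\quad\ell\,\frac{(\ell-1)(\ell-2)}2=3\binom\ell3, \]
it suffices to treat $g=\one_{\mathcal R}\binom\ell i\tau_\nu$, where $\nu=1$, $i\le3$ or $\nu=2$, $i\le2$.

We will meet bilinear sums in which $a$ and $b$ are linked by conditions $u<v$ or $u=v$ between prime factors $u,v\le 2x$. The indicator function of such a condition is an integral of $e(\xi(v-u))$ against a measure of total mass $O(\log x)$. These conditions therefore do not affect the use of \eqref{eq:II}.

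Let $P$ be the product of the primes in $(1,y]\cup(y^2,y^3]$, and let
\[ g'(n):=\one_{(n,P)=1}\,\nu^i\sum_{\substack{p_1<\dots<p_i\text{ medium}\\ p_1\cdots p_i\mid n}}\tau_\nu\Big(\frac n{p_1\cdots p_i}\Big). \]
Then $g'=g$ on $\mathcal R$. The non-squarefree $n$ contribute $O(Hx^\eps/y)$ to $E(g')$. Any other $n\notin\mathcal R$ in the support of $g'$ has the form $pp'b$, where $p<p'$ are its two smallest prime factors and $y^2<pp'\le y^3$. In this case $g'(n)=\nu^2\binom{\ell(b)+2}i\tau_\nu(b)$, and \eqref{eq:window} applies with $a=pp'$. It remains to bound $E(g')$.

Let $\kappa$ be the $\nu$-fold convolution of $\mu(n)\one_{n\mid P}$, so that
\[ g'(n)=\nu^i\sum_{\substack{n=p_1\cdots p_i\,em\\ p_1<\dots<p_i\text{ medium}}}\kappa(e)\tau_\nu(m). \]
We put $p_1=1$ if $i=0$. Consider first the terms with $p_1e\le y^2$, and let $q=p_1\cdots p_ie$. If $\nu=1$, then $q\le y^6$ and we use \eqref{eq:I}. If $\nu=2$, then $q\le y^4$ and we use \eqref{eq:I2}. Both are acceptable, as
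\[ y^6x^{1/3}\le Hx^{-2/21}\quad\text{and}\quad y^4(xT)^{1/2}=H(T/y^2)^{3/2}. \]

Now let $p_1e>y^2$, and write $e=\pi_1\pi_2\cdots$ with primes $\pi_1\ge\pi_2\ge\cdots$. If $\pi_1>y$, put $s=1$ and $a=\pi_1$. Otherwise put $a=p_1\pi_1\cdots\pi_s$, with $s$ minimal such that $a>y^2$. In both cases $y^2<a\le y^3$. Let $e_1=\pi_1\cdots\pi_s$ and $e_2=e/e_1$. If $\pi_s>\pi_{s+1}$ or $e_2=1$, then $\kappa(e)=\kappa(e_1)\kappa(e_2)$. If $\pi_s=\pi_{s+1}$, then $\kappa(e)=0$ unless $\nu=2$ and this prime divides each of $e_1,e_2$ exactly once, in which case $\kappa(e)=\frac14\kappa(e_1)\kappa(e_2)$. We merge all variables outside $a$ into $b$. The only links between $a$ and $b$ are $p_1<p_2$ and the comparison of $\pi_s$ with $\pi_{s+1}$, so \eqref{eq:window} applies again.
\end{proof}

\subsection{The main terms}

For $g\in\{\one_\PP,\rho,\rho_0\}$ put $M_g:=\sum_n g(n)w(n)$.

\begin{lemma}\label{lem:BV}
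For each of these $g$ and every $C>0$,
\begin{equation}\label{eq:BV}
 \sum_{q\le x^{1/10}}\tau(q)^C\max_{(s,q)=1}\Big|\sum_{n\equiv s\smod q}g(n)w(n)-\frac{M_g}{\varphi(q)}\Big|\ll\frac H{(\log x)^C}.
\end{equation}
Furthermore $M_g\sim c_g\int w/\log x$ with constants $c_g$, and $c_\rho>0.12$.
\end{lemma}

\begin{proof}
The factor $\tau(q)^C$ is removed by the Cauchy--Schwarz inequality. For primes, the Bombieri--Vinogradov theorem holds in intervals of length $H\ge x^{3/5+\eps}$ with moduli up to $Hx^{-1/2-\eps}$, see \cite{PPS84}. This gives \eqref{eq:BV}, and also
\begin{equation}\label{eq:PNT}
 M_{\one_\PP}=\int\frac{w(\xi)}{\log\xi}\,d\xi+O\Big(\frac H{(\log x)^C}\Big).
\end{equation}

The composite $n$ in the support of $g$ have $\ell=0$ or $\ell\ge3$. Their prime factors exceed $y$, so we may ignore the conditions that $n$ be squarefree and coprime to $q$. If $n$ has $j\ge1$ large prime factors, we write $n=mp$ with $p$ large, in $j$ ways. Then $m>y^3$, and $g(n)/j$ depends only on $m$. If $j=0$, we fix $\ell\ge7$ and the least prime factor $p_1$. The other prime factors then run independently over $(\max(p_1,y^3/p_1),y^2]$, and we group three of them together.

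After dyadic splitting we are left with convolutions $\alpha*\beta$ of lengths $M,N\gg y^3$, where $MN\gg x^{6/7}$ and $\alpha$ is bounded. Here $\beta$ is the indicator function of the primes in an interval, or a convolution of three such functions of lengths $\gg y^{3/2}$. Let $\mathcal A,\mathcal B$ be the associated Dirichlet polynomials, and let $T'=Tx^\eps\le y^2$. By Mellin inversion, the characters $\psi$ of conductor $\asymp Q$ contribute to \eqref{eq:BV} at most $H(\log x)^{O(1)}$ times
\[ \frac1Q\sum_\psi\int_{|t|\le T'}|\mathcal A\mathcal B(1+it,\psi)|\,dt\ll(\log x)^{O(1)}\Big(\frac1Q+\Big(\frac{T'}{y^3}\Big)^{1/2}+\frac{QT'}{x^{3/7}}\Big), \]
by the hybrid large sieve. (If $j=0$ there is a further factor $1/p_1$, which we sum over $p_1$.) This suffices when $Q$ exceeds a large power of $\log x$.

For smaller $Q$ we use $\int_{|t|\le T'}|\mathcal A|^2\ll1$ and
\begin{equation}\label{eq:meansq}
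 \int_{|t|\le T'}|\mathcal B(1+it,\psi)|^2\,dt\ll_{C}(\log x)^{-C},
\end{equation}
where the range $|t|\le T_0:=(\log x)^{C'}$, with $C'$ large, is omitted for principal $\psi$. If $\beta$ is supported on primes, \eqref{eq:meansq} follows from the explicit formula, Huxley's density exponent $12/5$, the Vinogradov--Korobov zero-free region and Siegel's theorem, because $T'\ll N^{2/3}$ and $\frac23<\frac56$. If $\beta$ is a triple convolution, we bound one factor pointwise by the zero-free region, and apply the mean value theorem to the product of the other two. This proves \eqref{eq:BV}. The omitted range $|t|\le T_0$ gives, up to a negligible error, the same contribution to $M_g/\int w$ as for a weight of length $x/T_0^2$. Hence $M_g$ can be evaluated by the prime number theorem.

It remains to estimate $c_\rho$. Let $I_1(u)=1$ for $u>1$ and $I_{j+1}(u)=\int_j^{u-1}I_j(s)\,ds/s$ for $u>j+1$, with $I_j(u)=0$ for $u\le j$. The integers with medium prime factors $y^{t_1}<\dots<y^{t_\ell}$ and $j\ge1$ large prime factors have density
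\[ \frac{14}{3u}I_j(u)\frac{dt_1\cdots dt_\ell}{t_1\cdots t_\ell},\qquad u=\frac{14-t_1-\dots-t_\ell}3, \]
relative to the primes. The terms with $\ell=0$ contribute $1-2I_3(\frac{14}3)-6I_4(\frac{14}3)$ to $c_\rho$. The function $\log(s-1)/s$ is concave on $[2,\frac{11}3]$, so the midpoint rule with two intervals gives $I_3(\frac{14}3)<0.329$. From $I_3(u)\le(u-3)^2/4$ we get $I_4(\frac{14}3)<0.0083$. The contribution of $\ell=0$ thus exceeds $0.292$.

For $\ell\ge3$, let $m_\ell$ be the integral of $(t_1\cdots t_\ell)^{-1}$ over $1<t_1<\dots<t_\ell\le2$, $t_1+t_2>3$. Put $\lambda=\log\frac43$. Substituting $t_1=3-2e^{-v}$ when $t_1<\frac32$, and using $2/(3e^v-2)\le2-v/\lambda$ on $[0,\lambda]$, we find
\[ m_\ell=\frac{\lambda^\ell}{\ell!}+\int_0^\lambda\frac{v^{\ell-1}}{(\ell-1)!}\frac{2\,dv}{3e^v-2}\le\frac94\frac{\lambda^\ell}{\ell!}. \]
The terms with $j\ge1$ lower $c_\rho$ by at most $\binom{\ell-1}2m_\ell J_\ell$, where $J_\ell$ is the maximum of
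\[ \frac{14}{3u}\sum_{j\ge1}\big(2^{j+\ell-1}-2\ell-2\big)I_j(u) \]
for $14-2\ell\le3u\le14-\frac32\ell$. Only $\ell\le7$ occurs, and we have the following upper bounds.
\[ \begin{array}{c|ccccc}
 \ell&3&4&5&6&7\\ \hline
 m_\ell&8.93\cdot10^{-3}&6.43\cdot10^{-4}&3.7\cdot10^{-5}&1.8\cdot10^{-6}&7.3\cdot10^{-8}\\
 J_\ell&9.4&30.2&70&234&523\\
 \binom{\ell-1}2m_\ell J_\ell&0.084&0.059&0.016&0.005&0.001
\end{array} \]
The terms with $j=0$ have positive density only for $\ell=8,9$. They lower $c_\rho$ by at most $14(21\cdot110\,m_7+28\cdot236\,m_8)<0.003$. Altogether $c_\rho>0.292-0.168>0.12$.
\end{proof}

The mean value of $\sigma_q(\frac{n-1}k)\one_{k\mid n-1}$ over the reduced classes $n$ modulo $kq$ is $\chi(q)\mu^2(q)/(q\varphi(q)\varphi(k))$ if $(q,k)=1$, and zero otherwise. Set
\[ \SSS(k):=\frac\pi{\varphi(k)}\prod_{p\nmid k}\Big(1+\frac{\chi(p)}{p(p-1)}\Big). \]
The classes which make up $r^\sharp(\frac{n-1}k)$ are reduced, and their moduli are at most $kR\le x^{1/10}$. Lemmas \ref{lem:sieve} and \ref{lem:BV} therefore show that, for some $\eta>0$ and $g\in\{\rho,\rho_0\}$,
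\begin{equation}\label{eq:key}
 \sum_{\substack{k\le x^\eta\\ 2\mid k}}\tau(k)^C\Big|\sum_ng(n)w(n)r\Big(\frac{n-1}k\Big)-\SSS(k)M_g\Big|\ll\frac H{(\log x)^C}.
\end{equation}
By \eqref{eq:Eprimes}, this also holds for $g=\one_\PP$ if $\omega<\frac1{13}$. Now take $k=2$ and note that $\SSS(2)=\SSS$. With \eqref{eq:PNT} we obtain Theorem \ref{thm:asymp}, and with \eqref{eq:minorant} we obtain the bound for $S(x,h)$ in Theorem \ref{thm:lower}.

\subsection{Removing the weight}

Let $s$ be a large constant and $z:=x^{\eta/(3s)}$. Let $\lambda_d^\pm$ be the upper and lower sieve weights of the fundamental lemma \cite[Lemma 6.3]{IK04}, of level $z^s$, for the primes up to $z$. Let $j\le z$ be composed of primes $\equiv1\bmod4$. With $m=(n-1)/(2j)$, define
\[ f_j(n):=r(m)\one_{p\mid m\Rightarrow p>z},\qquad f_j^\pm(n):=r(m)\sum_{d\mid m}\lambda_d^\pm. \]
By \eqref{eq:minorant} there is an absolute constant $C_0$ with
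\begin{equation}\label{eq:vector}
 \one_\PP f_j\ge\rho f_j\ge\rho f_j^--C_0\rho_0(f_j^+-f_j^-).
\end{equation}
For squarefree $d$ we have the Hecke relation
\[ r(m)\one_{d\mid m}=\frac14\sum_{e\mid d}\mu(e)\chi(e)\,r\Big(\frac de\Big)r\Big(\frac m{de}\Big). \]
So \eqref{eq:key}, with $k=2jde$, evaluates $\sum_n g(n)w(n)r(m)\one_{d\mid m}$ on average over $j$ and $d$. The main term is $\SSS(2j)M_g\gamma_j(d)$, where $\gamma_j$ is multiplicative with
\[ \gamma_j(p)=\frac{p+\chi(p)(p-1)}{p^2}\ \text{ if }p\mid2j,\qquad\gamma_j(p)=\frac{p+\chi(p)(p-1)}{p^2-p+\chi(p)}\ \text{ otherwise}. \]
Since $\gamma_j(p)\le\frac12$ and $\gamma_j(p)=(1+\chi(p))/p+O(p^{-2})$, the fundamental lemma gives $\sum_d\lambda_d^\pm\gamma_j(d)=V_j(1+O(e^{-s}))$ with $V_j\asymp1/\log z$. We fix $s$ sufficiently large and sum \eqref{eq:vector} against $w$. This yields
\[ \sum_pw(p)\sum_jf_j(p)\gg\frac H{\log x\log z}\sum_j\frac1j\gg\frac H{(\log x)^{3/2}}. \]
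For each $p$ at most one $f_j(p)$ is non-zero, and it is bounded. The terms where $m$ is not squarefree contribute $O(H/z+zx^{1/2})$. In the remaining terms all prime factors of $(p-1)/2$ are $\equiv1\bmod4$, so that $p-1$ is a sum of two coprime squares. This completes the proof of Theorem \ref{thm:lower}.

\section{Proof of \eqref{eq:I}}\label{sec:I}

Let $c\le x^{3/4}$ be coprime to $k$. Let $f$ be smooth and supported in an interval of length $H/k$, with $f^{(j)}\ll_j(k/H)^j$. As $cR\le x^{-1/100}H/k$, Poisson summation evaluates the sum of $r^\sharp f$ over a class modulo $c$ with a negligible error. The modulus $c$ is odd, so $|\sigma_d(-\bar k)|\le1/d$ for $d\mid c$. Adding the missing terms $d>R$, we get
\begin{equation}\label{eq:model}
 \sum_{m\equiv-\bar k\smod c}r^\sharp(m)f(m)=\frac\pi c\sum_{d\mid c}\sigma_d(-\bar k)\int f+O\Big(\frac{Hx^\eps}{cR}\Big).
\end{equation}

The sum in \eqref{eq:I} vanishes unless $(q,k)=1$. In that case we take $c=q$ and $f(m)=w(km+1)$. By \eqref{eq:Tolev} and partial summation, the corresponding sum with $r$ has the same main term as \eqref{eq:model} and an error $O(x^{1/3+\eps})$. This proves \eqref{eq:I}.

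\section{Proof of \eqref{eq:I2}}\label{sec:I2}

We may assume that $N_1\le N_2$, $qN_1N_2\asymp x$ and $(q,k)=1$. Put $K:=qN_1\ll(qx)^{1/2}$ and $f_c(t):=w(kt+1)v_2((kt+1)/c)$. The sum in \eqref{eq:I2} equals
\[ \sum_{\substack{c\equiv0\smod q\\(c,k)=1}}v_1\Big(\frac cq\Big)\sum_{m\equiv-\bar k\smod c}\big(r(m)-r^\sharp(m)\big)f_c(m). \]
For odd $d$ and $(a,d)=1$, Poisson summation in $\Z[i]$ gives the Voronoi formula
\[ \sum_mr(m)e\Big(\frac{am}d\Big)f(m)=\frac{\pi\chi(d)}d\sum_{n\ge0}r(n)e\Big(-\frac{\overline{4a}\,n}d\Big)\int f(t)J_0\Big(\frac{2\pi\sqrt{nt}}d\Big)dt, \]
with $r(0)=1$. We detect the congruence by additive characters. The terms with $n=0$ cancel the main term of \eqref{eq:model}, whose error contributes $O(Hx^\eps/(qR))$ in total. In the other terms we write $c=de$ and sum over $e$ first, as in \cite[Section 4]{Top18}. With $s:=q/(q,e)$, it remains to bound
\begin{equation}\label{eq:dual}
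 \sum_{(e,k)=1}\sum_{n\ge1}r(n)\sum_{\substack{d\equiv0\smod s\\(d,k)=1}}\frac{v_1(de/q)}{de}\,\frac{\chi(d)S(1,-n\overline{4k};d)}d\int f_{de}(t)J_0\Big(\frac{2\pi\sqrt{nt}}d\Big)dt.
\end{equation}

\subsection{Spectral tools}

We need the Kuznetsov formula and the large sieve of Deshouillers and Iwaniec \cite{DI82} for the group $\Gamma_0(4ks)$, with nebentypus $\chi$, weight one and cusps $\infty$ and $1/s$. The following statement is a special case of the results in \cite[Section 4]{Dra17} and \cite[Section 2]{Top17}.

\begin{thm}\label{thm:Kuz}
Let $(s,4k)=1$, $n\ge1$ and $\Phi\in C_c^\infty(0,\infty)$. Then
\[ \sum_{\substack{d\equiv0\smod s\\(d,4k)=1}}\frac{\chi(d)S(1,-n\overline{4k};d)}{2\sqrt k\,d}\,\Phi\Big(\frac{2\pi\sqrt n}{\sqrt k\,d}\Big)=\int\overline{\varrho_\pi(1)}\,\varrho_\pi(-n)\check\Phi(t_\pi)\,d\pi, \]
where
\[ \check\Phi(t):=-8i\cosh(\pi t)\int_0^\infty K_{2it}(\xi)\Phi(\xi)\frac{d\xi}\xi. \]
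The integral on the right runs over the Maa{\ss} cusp forms and Eisenstein series of weight one, whose spectral parameters $t_\pi$ are real. The numbers $\varrho_\pi(1)$ and $\varrho_\pi(-n)$ are suitably normalized Fourier coefficients at the two cusps. For $Y\ge1$, $M\ge\frac12$ and any complex numbers $b_n$ they satisfy $\int_{|t_\pi|\le Y}|\varrho_\pi(1)|^2d\pi\ll Y^2$ and
\[ \int_{|t_\pi|\le Y}\Big|\sum_{M<n\le2M}b_n\varrho_\pi(-n)\Big|^2d\pi\ll\Big(Y^2+\frac{M^{1+\eps}}s\Big)\sum_{M<n\le 2M}|b_n|^2. \]
\end{thm}

We also quote two bounds from \cite[Section 2]{Top17}. Let $\Phi_0$ be supported on $\xi\asymp X\ll1$ with $\Phi_0^{(j)}\ll_j X^{-j}$. Then $\check\Phi_0(t)\ll(1+|\log X|)(1+|t|)^{-5/2}$. If $\alpha X\gg1$, the transform of $e^{\pm i\alpha\xi}\Phi_0(\xi)$ is $\ll_j\alpha^\eps(\alpha X)^{-1}(1+|t|/\alpha X)^{-j}$ for all $j\ge0$. Inserting the asymptotic expansion of $J_0$, we see that $\Phi(\xi)=\Phi_0(\xi)J_0(\alpha\xi)$ satisfies
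\begin{equation}\label{eq:Bessel}
 \check\Phi(t)\ll x^\eps(1+Z)^{-3/2}\Big(1+\frac{|t|}{1+Z}\Big)^{-5/2}\quad\text{if }Z\asymp\alpha X,
\end{equation}
provided that $\alpha$ and $1/X$ are at most $x^{O(1)}$.

\subsection{An estimate for \eqref{eq:dual}}

Fix $e\ll K$, so that $d\asymp K/e$, and restrict $n$ to $M<n\le2M$. The argument of $J_0$ has size
\[ Z:=\frac eK\Big(\frac{Mx}k\Big)^{1/2}. \]
Integration by parts shows that the terms with $Z>Tx^\eps$ are negligible. For the others we fix $t$, which ranges over an interval of length $H/k$. The variable $\xi=2\pi\sqrt n/(\sqrt k\,d)$ has size $X=Zx^{-1/2}\ll1$, and the Bessel function is $J_0(\xi\sqrt{kt})$.

The remaining weight is $1/K$ times a bounded smooth function of $de/K$. We separate it by Mellin inversion. This introduces factors $n^{-iu/2}\xi^{iu}$, and the resulting powers of $1+|u|$ are absorbed by the decay of the Mellin transform. By Theorem \ref{thm:Kuz}, \eqref{eq:Bessel} and the Cauchy--Schwarz inequality, our part of \eqref{eq:dual} is
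\[ \ll x^\eps\,\frac Hk\,\frac{k^{1/2}}K\,(1+Z)^{-1/2}\Big(1+Z+\Big(\frac Ms\Big)^{1/2}\Big)M^{1/2}. \]
Now $M=kZ^2K^2/(e^2x)$, and $M/s\ll kZ^2$ because $K^2\ll qx$ and $s\ge q/e$. The last display is therefore
\[ \ll x^\eps\frac{k^{1/2}HT^{3/2}}{ex^{1/2}}=x^\eps\frac{(kxT)^{1/2}}e. \]
Summing over $e$ and $M$ gives \eqref{eq:I2}.

\section{Proof of \eqref{eq:II}}\label{sec:II}

Put $B:=x/A$, and cut the range of $a$ into $O(T)$ intervals $I$ of length $A/T$. For $a\in I$, the support of $w$ confines $b$ to an interval $I'$ of length $O(B/T)$. We keep this restriction and remove $w(ab)$ by Mellin inversion. The Mellin transform of $w$ has bounded $L^1$-norm on the imaginary axis, so this only multiplies $\alpha_a$ and $\beta_b$ by unimodular factors.

Choose a smooth $W\ge\one_{I'}$, supported on $b\asymp B$ in an interval of length $O(B/L)$, with $W^{(j)}\ll_j(L/B)^j$. By the Cauchy--Schwarz inequality,
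\begin{equation}\label{eq:CS}
 \Big|\sum_{a\in I}\sum_{b\in I'}\alpha_a\beta_bF(ab)\Big|^2\ll x^\eps\frac BT\sum_{a_1,a_2\in I}|\mathcal C(a_1,a_2)|,
\end{equation}
where
\[ \mathcal C(a_1,a_2):=\sum_bW(b)F(a_1b)F(a_2b). \]
On the diagonal we have $\mathcal C(a,a)\ll x^\eps B/L$. For $\Delta:=a_1-a_2>0$ we will show that
\begin{equation}\label{eq:offdiag}
 \mathcal C(a_1,a_2)\ll x^\eps\Big(\frac B{LR}+(AxL)^{1/2}+\frac{(Ax)^{1/2}}L\Big(\frac x\Delta\Big)^\vartheta\Big).
\end{equation}
There are $O(A/T)$ diagonal terms, and $O(A/T)$ terms for each $\Delta\le A/T$. So \eqref{eq:offdiag} implies that \eqref{eq:CS} is $\ll x^\eps(H/T)^2\mathcal E$, and \eqref{eq:II} follows by summing over $I$.

We may assume that $(a_1a_2,k)=1$ and $k\mid\Delta$, since otherwise $\mathcal C(a_1,a_2)=0$. In particular $a_1$ and $a_2$ are odd. Put $N:=a_1a_2$ and $D:=\Delta/k$. Only the integers $b=b_0+kt$ with $a_1b_0\equiv1\bmod k$ contribute. We write
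\[ m_i:=\frac{a_ib-1}k=a_it+s_i,\quad\text{so that}\quad(m_i,a_i)=1,\quad a_2m_1-a_1m_2=D. \]
Then $\mathcal C=\Sigma_1-\Sigma_2-\Sigma_2'+\Sigma_3$, where these are the sums of $W(b)$ against $r^\sharp(m_1)r^\sharp(m_2)$, $r(m_1)r^\sharp(m_2)$, $r^\sharp(m_1)r(m_2)$ and $r(m_1)r(m_2)$ respectively.

\subsection{Evaluation of $\Sigma_1$ and $\Sigma_2$}

Let $\MM(f_1,f_2)$ denote the mean value of $f_1(m_1)f_2(m_2)$ as $t\to\infty$, and put $\mu(q_1,q_2):=\MM(\sigma_{q_1},\sigma_{q_2})$. This is multiplicative in $(q_1,q_2)$. If $q_1q_2$ is coprime to $N$, then orthogonality shows that $\mu(q_1,q_2)=0$ unless $q_1=q_2=q$, and that
\[ \mu(q,q)=\sideset{}{^*}\sum_{a\smod q}G\Big(\frac{aa_2}q\Big)G\Big(-\frac{aa_1}q\Big)e\Big(-\frac{aD}q\Big)\ll\frac{|c_q(D)|}{q^2}. \]
If $p\mid a_i$, then $\sigma_{p^j}(m_i)$ is constant, equal to $-\chi(p)/p$ for $j=1$ and to $0$ for $j\ge2$. If $p\nmid a_i$, it has mean zero for $j\ge1$. Hence $\mu(q_1,q_2)$ vanishes unless $q_i=qe_i$ with $(q,N)=1$ and $e_i\mid a_i$, in which case it is $O((q,D)/(q^2e_1e_2))$. Consequently
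\begin{equation}\label{eq:tail}
 \sum_{q_1,q_2}|\mu(q_1,q_2)|\ll x^\eps\quad\text{and}\quad\sum_{q_1,q_2>R}|\mu(q_1,q_2)|\ll\frac{x^\eps}R.
\end{equation}

Put $W_0:=\frac{\pi^2}k\int W$. Expanding $r^\sharp$ into residue classes, we obtain
\[ \Sigma_1=W_0\sum_{q_1,q_2\le R}\mu(q_1,q_2)+O(R^2x^\eps). \]
A congruence for $m_2$ modulo $d\le R$ confines $m_1$ to a class $s$ modulo some $c=a_1d'$ with $d'\mid d$, and $(s,c)\le d$. Since $c\ll x^{2/3}$, \eqref{eq:Tolev} gives
\[ \Sigma_2=W_0\sum_{q_1}\sum_{q_2\le R}\mu(q_1,q_2)+O\big(R^{3/2}x^{1/3+\eps}\big), \]
and likewise for $\Sigma_2'$. These error terms are $O(x^{1/2})$. In view of \eqref{eq:tail}, the bound \eqref{eq:offdiag} will follow from
\begin{equation}\label{eq:Sigma3}
 \Sigma_3=W_0\sum_{q_1,q_2}\mu(q_1,q_2)+O\Big(x^\eps(Ax)^{1/2}\Big(L^{1/2}+\frac1L\Big(\frac x\Delta\Big)^\vartheta\Big)\Big).
\end{equation}

\subsection{Evaluation of $\Sigma_3$}

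Let $V$ be the set of pairs $v=(z_1,z_2)\in\Z[i]^2$ such that $k|z_1|^2+1=a_1b$ and $k|z_2|^2+1=a_2b$ for some integer $b$. Equivalently,
\[ a_2|z_1|^2-a_1|z_2|^2=D\quad\text{and}\quad k|z_1|^2\equiv-1\bmod a_1. \]
We attach to $v$ the matrix
\[ g_v:=\frac1{\sqrt D}\begin{pmatrix}\sqrt{a_2}\,z_1&\sqrt{a_1}\,z_2\\ \sqrt{a_1}\,\bar z_2&\sqrt{a_2}\,\bar z_1\end{pmatrix}\in\mathrm{SU}(1,1), \]
and we consider the group
\[ \Gamma:=\Big\{\begin{pmatrix}\xi&\sqrt N\zeta\\ \sqrt N\bar\zeta&\bar\xi\end{pmatrix}:\ \xi,\zeta\in\Z[i],\ |\xi|^2-N|\zeta|^2=1\Big\}. \]
Left multiplication by such a matrix sends $(z_1,z_2)$ to $(\xi z_1+a_1\zeta\bar z_2,\ \xi z_2+a_2\zeta\bar z_1)$, which preserves $|z_1|^2$ modulo $a_1$. Thus $\Gamma$ acts freely on $V$. If $v\equiv v'\bmod D$, then $g_{v'}g_v^{-1}\in\Gamma$, so the number $n_V$ of orbits is finite.

The group $\Gamma$ consists of the units of norm one in an order of reduced discriminant $4N$ in the indefinite quaternion algebra $(-1,N)_{\mathbb Q}$. It acts on the hyperbolic disc $\mathbb D$, and the volume formula \cite[Chapter 39]{Voi21} gives
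\begin{equation}\label{eq:vol}
 \vol(\Gamma\backslash\mathbb D)\ll N^{1+\eps}.
\end{equation}
By the Jacquet--Langlands correspondence and the bound of Kim and Sarnak \cite{Kim03}, the non-zero Laplace eigenvalues $\frac14+t_j^2$ on $\Gamma\backslash\mathbb D$ have $t_j$ real or $t_j=i\theta_j$ with $0<\theta_j\le\vartheta$. Let $\phi_j$ be corresponding orthonormal eigenfunctions. If the algebra splits, sums over $j$ are understood to include the continuous spectrum.

Let $u(z,z')=\sinh^2(\frac12\operatorname{dist}(z,z'))$, so that the disc $u\le U$ has area $4\pi U$. For $g\in\mathrm{SU}(1,1)$, $u(g0,0)$ is the squared modulus of the upper right entry of $g$. Hence $u(g_v0,0)=(Nb-a_1)/\Delta$, and
\[ \Sigma_3=\sum_{v\in\Gamma\backslash V}\sum_{\gamma\in\Gamma}\kappa\big(u(\gamma g_v0,0)\big)\quad\text{with}\quad\kappa(u):=W\Big(\frac{\Delta u+a_1}N\Big). \]
The function $\kappa$ is supported on $u\asymp U:=Ax/\Delta$, in an interval of length $O(U/L)$. The spectral expansion of the automorphic kernel \cite[Theorem 7.4]{Iwa02} gives
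\begin{equation}\label{eq:pretrace}
 \Sigma_3=\mathfrak m\int W+2\sum_j\hat\kappa(t_j)\phi_j(V)\overline{\phi_j(0)},\qquad\mathfrak m:=\frac{8\pi Nn_V}{\Delta\vol(\Gamma\backslash\mathbb D)},
\end{equation}
where
\[ \phi_j(V):=\sum_{v\in\Gamma\backslash V}\phi_j(g_v0),\qquad\hat\kappa(t):=4\pi\int\kappa(u)P_{-1/2+it}(1+2u)\,du. \]

For $u\ge1$, the Legendre function here is $O((1+|t|)^{-1/2}u^{-1/2}\log 2u)$ if $t$ is real. If $t=i\theta_j$, it lies between constant multiples of $u^{\theta_j-1/2}$ and $u^{\theta_j-1/2}\log2u$. It is an eigenfunction of the operator $\frac d{du}u(u+1)\frac d{du}$, which enlarges $\kappa$ by a factor $O(L^2)$. Integrating by parts, we find
\begin{equation}\label{eq:transform}
 \hat\kappa(t)\ll\frac{U^{1/2+\eps}}{L(1+|t|)^{1/2}}\Big(1+\frac{|t|}L\Big)^{-2}\ \text{ for real }t,\qquad\hat\kappa(i\theta_j)\ll\frac{U^{1/2+\theta_j+\eps}}L.
\end{equation}

\begin{lemma}\label{lem:Weyl}
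For $Y\ge1$ we have
\[ \sum_{|t_j|\le Y}|\phi_j(V)|^2\ll D^\eps n_VY^2,\qquad\sum_{|t_j|\le Y}|\phi_j(0)|^2\ll Y^2, \]
and furthermore
\[ \sum_{t_j=i\theta_j}N^{\theta_j}|\phi_j(0)|^2\ll1. \]
\end{lemma}

\begin{proof}
For $v,v'\in V$ the top row of $g_v^{-1}g_{v'}$ is $(\xi,\sqrt N\zeta)/D$, where
\[ \xi=a_2\bar z_1z_1'-a_1z_2\bar z_2',\qquad\zeta=\bar z_1z_2'-z_2\bar z_1',\qquad|\xi|^2-N|\zeta|^2=D^2. \]
Thus $u(g_v0,g_{v'}0)=N|\zeta|^2/D^2$. Since $D\le\Delta\le A/T$, we have $D^2<N$. So $u\le1$ forces $\zeta=0$, which leaves at most $r(D^2)\ll D^\eps$ choices of $v'$ for a given $v$.

For $\varrho>0$ let $\Psi(z)$ count the $v\in V$ with $\operatorname{dist}(g_v0,z)\le\varrho$. Let $\kappa_\varrho$ be the indicator function of a disc of radius $\varrho$, and $\operatorname{area}(\varrho)$ its area. Then $\Psi$ is $\Gamma$-invariant, its integral over $\Gamma\backslash\mathbb D$ is $2n_V\operatorname{area}(\varrho)$, and Bessel's inequality gives
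\[ \sum_j|\hat\kappa_\varrho(t_j)\phi_j(V)|^2\ll n_V\operatorname{area}(\varrho)\sup\Psi. \]
Let $\varrho$ be a small constant multiple of $1/Y$. Then $\hat\kappa_\varrho(t_j)\gg\varrho^2$ for $|t_j|\le Y$, and $\sup\Psi\ll D^\eps$. This proves the first bound.

The same argument applies to the single orbit $\Gamma$ in place of $V$. As $u(\gamma0,0)=N|\zeta|^2$, we then have $\sup\Psi\le4$ whenever $\sinh^2\varrho<N$. The previous choice of $\varrho$ gives the second bound. For the third we take $e^\varrho=N^{1/2}$, and use $\hat\kappa_\varrho(i\theta_j)\gg e^{\varrho(1/2+\theta_j)}$ and $\operatorname{area}(\varrho)\ll e^\varrho$.
\end{proof}

We split the sum in \eqref{eq:pretrace} dyadically, and apply \eqref{eq:transform}, the Cauchy--Schwarz inequality and Lemma \ref{lem:Weyl}. Since $U/N^{1/2}\asymp x/\Delta$, the result is
\begin{equation}\label{eq:spectral}
 \Sigma_3=\mathfrak m\int W+O\Big(x^\eps(Un_V)^{1/2}\Big(L^{1/2}+\frac1L\Big(\frac x\Delta\Big)^\vartheta\Big)\Big).
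\end{equation}

\subsection{The main term of $\Sigma_3$}

We will show that
\begin{equation}\label{eq:HL}
 \MM(r,r)=\pi^2\sum_{q_1,q_2}\mu(q_1,q_2).
\end{equation}
This finishes the proof. Indeed, keep $a_1,a_2,k$ fixed and apply \eqref{eq:pretrace} to the dilates $W(b/X)$ with $X\to\infty$. The spectral sum is then $o(X)$, so that $\mathfrak m=\MM(r,r)/k$. By \eqref{eq:tail} and \eqref{eq:vol} we obtain $n_V\ll\Delta x^\eps$, and hence $Un_V\ll Ax^{1+\eps}$. Thus \eqref{eq:spectral} becomes \eqref{eq:Sigma3}.

In the proof of \eqref{eq:HL}, implied constants may depend on $a_1,a_2,k$. Let $\epsilon_j$ be the indicator function of the class $2^j$ modulo $2^{j+2}$. Unless $m$ is a square or twice a square, we have
\[ r(m)=8\sum_{j\ge0}\epsilon_j(m)\sum_{\substack{d\mid m\\ 2^jd^2<m}}\chi(d). \]
We insert this for $r(m_2)$ in $\sum_{t\le X}r(m_1)r(m_2)$. The exceptional $m_2$ and the terms with $2^j>X^{1/10}$ contribute $o(X)$. For the other $j$ and $d$, the number $m_1$ runs through a class to a modulus $O(X^{11/20})$. The greatest common divisor of class and modulus is bounded, because $a_2m_1-a_1m_2=D$. So \eqref{eq:Tolev} applies with a total error $O(X^{5/6+\eps})$.

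For odd $d$ we have $\chi(d)\one_{d\mid m}=\sum_{qd'=d}\sigma_q(m)\chi(d')/d'$. The main term is therefore
\[ 8\pi\int_0^X\sum_{2^j\le X^{1/10}}\sum_{q_1}\sum_{q\text{ odd}}\MM(\sigma_{q_1},\epsilon_j\sigma_q)\sum_{2^j(qd')^2<m_2}\frac{\chi(d')}{d'}\,dt. \]
The innermost sum is bounded and tends to $\pi/4$. The sum of $\MM(\sigma_{q_1},\epsilon_j\sigma_q)$ over $j,q_1,q$ converges absolutely. For the odd primes this follows from \eqref{eq:tail}, and for the prime $2$ from the fact that $\sigma_{2^j}$ and $\epsilon_j$ have mean square $O(2^{-j})$. Finally, $2\sum_j\epsilon_j=\sum_j\sigma_{2^j}$ in $L^2(\Z_2)$, both sides being the $2$-adic density of $|z|^2$. Dominated convergence now gives \eqref{eq:HL}, and the proof of Lemma \ref{lem:main} is complete.

\begin{thebibliography}{99}

\bibitem{ABL21} E.~Assing, V.~Blomer and J.~Li. Uniform Titchmarsh divisor problems. \emph{Adv. Math.}, 393:108076, 2021.

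\bibitem{BV87} V.~A. Bykovski{\u\i} and A.~I. Vinogradov. Inhomogeneous convolutions. \emph{Zap. Nauchn. Sem. LOMI}, 160:16--30, 1987.

\bibitem{DI82} J.-M. Deshouillers and H.~Iwaniec. Kloosterman sums and Fourier coefficients of cusp forms. \emph{Invent. Math.}, 70:219--288, 1982.

\bibitem{Dra17} S.~Drappeau. Sums of Kloosterman sums in arithmetic progressions, and the error term in the dispersion method. \emph{Proc. Lond. Math. Soc.}, 114:684--732, 2017.

\bibitem{GM25} L.~Grimmelt and J.~Merikoski. Weighted averages of $\mathrm{SL}_2(\mathbb R)$ automorphic kernel. Part I: non-oscillatory functions. arXiv:2505.00489, 2025.

\bibitem{Har07} G.~Harman. \emph{Prime-detecting sieves}. Princeton University Press, 2007.

\bibitem{HI75} M.~N. Huxley and H.~Iwaniec. Bombieri's theorem in short intervals. \emph{Mathematika}, 22:188--194, 1975.

\bibitem{Iwa72} H.~Iwaniec. Primes of the type $\varphi(x,y)+A$ where $\varphi$ is a quadratic form. \emph{Acta Arith.}, 21:203--234, 1972.

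\bibitem{Iwa02} H.~Iwaniec. \emph{Spectral methods of automorphic forms}. American Mathematical Society, second edition, 2002.

\bibitem{IK04} H.~Iwaniec and E.~Kowalski. \emph{Analytic number theory}. American Mathematical Society, 2004.

\bibitem{JLL26} Y.~Jiang, Y.-K. Lau and G.~L\"u. An asymptotic formula for primes of the form $u^2+v^2+1$. arXiv:2611.12467, 2026.

\bibitem{Kim03} H.~H. Kim. Functoriality for the exterior square of $\mathrm{GL}_4$ and the symmetric fourth of $\mathrm{GL}_2$. With appendices by D.~Ramakrishnan and by H.~H. Kim and P.~Sarnak. \emph{J. Amer. Math. Soc.}, 16:139--183, 2003.

\bibitem{Lin60} Yu.~V. Linnik. An asymptotic formula in an additive problem of Hardy and Littlewood. \emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 24:629--706, 1960.

\bibitem{Mat07} K.~Matom\"aki. Prime numbers of the form $p=m^2+n^2+1$ in short intervals. \emph{Acta Arith.}, 128:193--200, 2007.

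\bibitem{PPS84} A.~Perelli, J.~Pintz and S.~Salerno. Bombieri's theorem in short intervals. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 11:529--539, 1984.

\bibitem{Pit13} N.~J.~E. Pitt. On an analogue of Titchmarsh's divisor problem for holomorphic cusp forms. \emph{J. Amer. Math. Soc.}, 26:735--776, 2013.

\bibitem{Tol12} D.~I. Tolev. On the remainder term in the circle problem in an arithmetic progression. \emph{Proc. Steklov Inst. Math.}, 276:261--274, 2012.

\bibitem{Top17} B.~Topacogullari. On a certain additive divisor problem. \emph{Acta Arith.}, 181:143--172, 2017. arXiv:1512.05770.

\bibitem{Top18} B.~Topacogullari. The shifted convolution of generalized divisor functions. \emph{Int. Math. Res. Not.}, 2018(24):7681--7724.

\bibitem{Voi21} J.~Voight. \emph{Quaternion algebras}. Springer, 2021.

\bibitem{Wu98} J.~Wu. Primes of the form $p=1+m^2+n^2$ in short intervals. \emph{Proc. Amer. Math. Soc.}, 126:1--8, 1998.

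\end{thebibliography}

\end{document}
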